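\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cMgp}{\mathscr{M}^{\mathrm{gp}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\M}{\mathfrak{M}}
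\newcommand{\bM}{\overline{\mathfrak{M}}}
\newcommand{\FM}{\mathfrak{FM}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\RG}{\mathsf{R\Gamma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uphi}{\underline{\phi}}
\newcommand{\VLog}{{}^{\mathbf{V}}\mathbf{LogSch}^{\mathrm{sm}}_{\ZZ}}
\DeclareMathOperator{\dlog}{dlog}

\title{Differences of points, virtual morphisms, and little disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont, Panzer and Pym lifted the operad of little $2$-disks to an operad of log schemes over the integers, with virtual morphisms as compositions. We give a short proof of their theorem. The differences $z_b-z_a$ of marked points generate the group completion of the log structure over the units, subject to two elementary relations. In these coordinates, operadic composition is a relabelling of variables, and the Kato--Nakayama space maps directly onto the Fulton--MacPherson compactification. No transport of tangent vectors along curves is needed. Formality of the little disks operad follows, without Hodge theory.
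\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Configuration spaces of points in the plane are algebraic varieties, but inserting an infinitesimally small configuration into another one is not a map of varieties. Dupont, Panzer and Pym \cite{DPP} showed that it is a ``virtual morphism'' of log schemes, in the sense of Howell \cite{How}. For a finite set $A$ with $|A|\geq 2$, they consider a log scheme $\FM_A$ over $\ZZ$. Its underlying scheme is the moduli space $\bM_A$ of stable curves of genus zero marked by $A\sqcup\{\infty\}$, and its log structure records the boundary divisor and the tangent line at $\infty$. Their main result is the following \cite[Theorem 1.3 and \S8.5]{DPP}.

\begin{theorem}\label{thm:main}
The log schemes $\FM_A$ form an operad in the category $\VLog$ of ideally smooth log schemes over $\ZZ$ and virtual morphisms, whose compositions lift the gluing of stable curves. The identification of $\Conf_A(\CC)/(\RR_{>0}\ltimes\CC)$ with the interior of the Kato--Nakayama space $\KN(\FM_A)$ extends to an isomorphism of topological operads
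\[
FM\cong\KN(\FM),
\]
where $FM$ is the Fulton--MacPherson model of the little disks operad.
\end{theorem}

Gluing two curves creates a node, and the log structure at that node involves the tangent lines of both branches. Only one of these lines is part of the data. In \cite[\S\S8.1--8.4]{DPP} the other is supplied by transporting tangent vectors along the curve. The transport maps have to be constructed on nodal curves, extended over the moduli space, and shown to factorize along the boundary; associativity rests on this factorization. The comparison with $FM$ is then made for operads of sets, with the check of continuity left to the reader.

The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these steps.

\subsection{Differences as coordinates}
The differences $z_{ab}=z_b-z_a$ of marked points are global sections of the log structure of $\FM_A$, and their ratios $r_{abc}=z_{ab}/z_{ac}$ are morphisms $\bM_A\to\PP^1$. Our one observation (Proposition~\ref{prop:points}) is this:
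\begin{quote}
\textbf{A virtual morphism to $\FM_A$ is a morphism to $\bM_A$ together with a value for each $z_{ab}$.}
\end{quote}
The values need only satisfy $z_{ba}=-z_{ab}$, and $z_{ab}=r_{abc}z_{ac}$ wherever $r_{abc}$ is invertible.

Both halves of the theorem follow quickly. To insert a configuration labelled by $B$ at a point $\nu$, we take $z_{ab}$ from the inner configuration if $a,b\in B$, and from the outer one otherwise. This rule is visibly associative. Moreover, the functions $\arg z_{ab}$ and $|r_{abc}|$ on the Kato--Nakayama space are exactly the coordinates used to define $FM$. The proof occupies Sections~\ref{sec:coordinates} and~\ref{sec:operad}. It uses only the basic properties of $\bM_A$, recalled in Section~\ref{sec:moduli}. We also check that the resulting compositions are those of \cite{DPP}.

\subsection{Formality}
In Section~\ref{sec:formality} we deduce the main application, \cite[Corollary 1.4]{DPP}.

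\begin{corollary}\label{cor:formality}
The little disks operad is formal: its cochains and its cohomology, with complex coefficients, are quasi-isomorphic as weak dg Hopf cooperads.
\end{corollary}

The strategy is Beilinson's \cite{Bei}, as implemented in \cite{DPP}. Since our compositions act on the forms $\dlog z_{ab}$ by relabelling, we can work with the algebra that these forms generate. This removes the need for purity and for the general Betti--de Rham comparison of \cite[Theorem 1.2]{DPP}. We neither use nor reprove the general theorems of that paper on basepoints and cohomology.

\subsection{Relations to other works}

\subsubsection{Logarithmic models}
Vaintrob \cite{Vai} constructed a logarithmic model of the framed little disks operad using ordinary morphisms. Lindstr\"om \cite{Lin} extended the framed and unframed constructions to all even dimensions, using Chen--Gibney--Krashen spaces and iterated real blowups. The differences $z_b-z_a$ appear in \cite[\S8.6]{DPP}, after the operad has been built, as a means of identifying its differential forms. Formality was first proved by Tamarkin \cite{Tam}, and by Kontsevich \cite{Kon} with details by Lambrechts--Voli\'c \cite{LV}.

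\subsubsection{Coordinates on compactifications}
The Fulton--MacPherson operad goes back to Getzler--Jones \cite{GJ}. Its description by directions and relative distances is due to Kontsevich and Sinha \cite{Kon,Sin04}; we follow \cite{LV}. Our composition rule copies their rule for directions, which is the one underlying Sinha's ``choose-two'' operad \cite{Sin06}. It is classical that cross-ratios embed $\bM_A$ in a product of projective lines \cite{GHP}; see \cite{AFV} for the ratios used here. Lemma~\ref{lem:divisor} is the familiar expression of the class $\psi_\infty$ as a sum of boundary divisors. We include proofs of the forms of these facts that we need.

\subsection*{Conventions and notation}
Log structures are fine and saturated, are taken in the \'etale topology, and are written multiplicatively; see \cite{Ogu}. The scheme underlying a log scheme $X$ is $\uX$. Operads are indexed by finite sets with at least two elements and are described by partial compositions; a unit may be adjoined formally. In an expression such as $z_{ab}$ or $r_{abc}$, the indices are distinct.

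\section{Virtual morphisms and Kato--Nakayama spaces}\label{sec:background}

This section collects the definitions that enter the statement of Theorem~\ref{thm:main}.

\subsection{Virtual morphisms}
A \defn{virtual morphism} $\phi\colon X\to Y$ of log schemes consists of a morphism of schemes $\uphi\colon\uX\to\underline{Y}$ and a homomorphism $\phi^*\colon\uphi^{-1}\cMgp_Y\to\cMgp_X$ that extends the pullback of invertible functions. No compatibility with the structure maps $\alpha\colon\cM\to\cO$ is imposed.

The sheaf $\cMgp_{X\times Y}$ is obtained from the product of $\cO^\times_{X\times Y}$ and the inverse images of $\cMgp_X$ and $\cMgp_Y$, by identifying the units on each factor with their pullbacks. Hence the usual product is also a product for virtual morphisms. Likewise, base change to $\CC$ and analytification modify $\cMgp$ by a pushout along $\cO^\times$, so they are functorial for virtual morphisms.

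\subsection{Kato--Nakayama spaces}
Let $X$ be of finite type over $\ZZ$. A point of its \defn{Kato--Nakayama space} $\KN(X)$ \cite{KN} is a pair $(p,\lambda)$, where $p\in\uX(\CC)$ and $\lambda\colon\cMgp_{X^{\mathrm{an}},p}\to S^1$ is a homomorphism sending each unit $h$ to $h(p)/|h(p)|$. The topology is the coarsest one for which the projection $\tau(p,\lambda)=p$ and the locally defined functions $(\arg m)(p,\lambda)=\lambda(m)$ are continuous.

A virtual morphism induces the map $\KN(\phi)(p,\lambda)=(\uphi(p),\lambda\circ\phi^*)$. It is continuous because
\begin{equation}\label{eq:arg}
(\arg m)\circ\KN(\phi)=\arg(\phi^*m).
\end{equation}
Thus $\KN$ is a functor, and it preserves finite products.

\subsection{The local model}\label{sec:local}
A log scheme is \defn{ideally smooth} over $\ZZ$ if, \'etale locally, it is strict and \'etale over $\operatorname{Spec}(P\to\ZZ[P]/(I))$ for a fine saturated monoid $P$ and a monoid ideal $I$.

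We shall only meet the following case. The scheme $\uX$ is smooth over $\ZZ$, and $\cM_X$ is locally generated by the units and sections $s_1,\dots,s_k,w_1,\dots,w_l$. The $s_i$ are part of a system of \'etale coordinates, $\alpha(w_j)=0$, and these sections form a chart $\NN^{k+l}\to\cM_X$. The remaining $n$ coordinates can be made invertible locally by adding $1$ where necessary. So $X$ is ideally smooth, with $P=\NN^{k+l}\times\ZZ^n$ and $I=(w_1,\dots,w_l)$.

Locally over $\uX(\CC)$, the projection $\tau$ is then the polar coordinate map
\[
([0,\infty)\times S^1)^k\times(S^1)^l\times\CC^n\longrightarrow\CC^k\times\CC^n .
\]
In particular, $\tau$ is proper and surjective, and $\KN(X)$ is a manifold with corners whose interior is the dense open set $\{s_1\cdots s_k\neq0\}$.

\section{Differences of marked points}\label{sec:coordinates}

In this section we describe all virtual morphisms to $\FM_A$.

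\subsection{Moduli spaces of curves}\label{sec:moduli}
We use the following standard facts \cite{Knu,Kee}.
\begin{enumerate}
\item[(M1)] The scheme $\bM_A$ is smooth and projective over $\ZZ$, with geometrically irreducible fibres. The complement of the locus $\M_A$ of smooth curves is a strict normal crossing divisor relative to $\ZZ$. Its components $D_S$ are indexed by the subsets $S\subsetneq A$ with $|S|\geq2$. A curve lies in $D_S$ when a node separates $S$ from the other markings, so $D_S$ and $D_{S'}$ meet only if $S$ and $S'$ are nested or disjoint.
\item[(M2)] Gluing the marking $\nu$ of one curve to the marking $\infty$ of another gives an isomorphism
\[
\circ_\nu\colon\bM_{A\sqcup\{\nu\}}\times\bM_B\xrightarrow{\ \sim\ }D_B\subset\bM_{A\sqcup B}.
\]
These maps make $\bM$ an operad of schemes.
\end{enumerate}
Whenever we glue, we write $a\mapsto\bar a$ for the map $A\sqcup B\to A\sqcup\{\nu\}$ that collapses $B$ to $\nu$.

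Let $T_\infty$ be the line bundle on $\bM_A$ of tangent lines at $\infty$. The automorphisms of $\PP^1$ fixing $\infty$ and the tangent vector $\partial_{1/z}$ are the translations. Hence equipping a configuration $(z_a)_{a\in A}$ with this vector gives an isomorphism
\begin{equation}\label{eq:conf}
\Conf_A(\mathbb{A}^1)/\mathbb{G}_a\cong T_\infty^\times|_{\M_A},
\end{equation}
under which dilation of configurations is scalar multiplication in the fibres.

\begin{definition}[{\cite[\S8.4]{DPP}}]
The log scheme $\FM_A$ is the scheme $\bM_A$ with the sheaf $\cM$ of functions on the total space of $T_\infty$ that are homogeneous along the fibres and invertible on $T^\times_\infty|_{\M_A}$. The map $\alpha$ is restriction to the zero section.
\end{definition}

For a geometric point $p$ of $\bM_A$, put
\[
\cT(p)=\{A\}\cup\{S : p\in D_S\}.
\]
Let $s_S$ be a local equation of $D_S$ for $S\neq A$, and let $s_A$ be a local linear coordinate on the fibres of $T_\infty$. Then
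\[
\cM_p=\cO_p^\times\times\prod_{S\in\cT(p)}s_S^{\NN},\qquad\alpha(s_A)=0 .
\]
So $\FM_A$ has the form described in Section~\ref{sec:local}. In particular it is ideally smooth, as is any finite product of such log schemes.

The members of $\cT(p)$ containing a given $a\in A$ form a chain. For $a\neq b$, we define the \defn{join} $a\vee b$ to be the smallest member containing both. Each $S\in\cT(p)$ is partitioned into at least two \defn{blocks}, namely its maximal proper subsets that are singletons or members of $\cT(p)$. For $a,b\in S$, we have $a\vee b=S$ exactly when $a$ and $b$ lie in different blocks. In particular, every member of $\cT(p)$ is a join.

\subsection{Differences and their ratios}
By \eqref{eq:conf}, the difference $z_{ab}=z_b-z_a$ is a nowhere vanishing section of $T_\infty^\vee$ over $\M_A$.

To see how it behaves at the boundary, take complex configurations $(x_a)_{a\in A\sqcup\{\nu\}}$ and $(y_b)_{b\in B}$. For $\varepsilon$ in a small disk $\Delta$, set
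\[
z_a=x_a\quad(a\in A),\qquad z_b=x_\nu+\varepsilon y_b\quad(b\in B).
\]
Blowing up $\PP^1\times\Delta$ at $(x_\nu,0)$ gives a family of stable curves. It is smooth for $\varepsilon\neq0$, and its central fibre is $x\circ_\nu y$, the exceptional curve having the coordinate $(z-x_\nu)/\varepsilon$. The blowup does not touch the section $\infty$, so $\partial_{1/z}$ trivializes $T_\infty$ over all of $\Delta$. In this trivialization,
\begin{equation}\label{eq:arc}
z_{ab}=\begin{cases}\varepsilon\,(y_b-y_a)&\text{if }a,b\in B,\\ x_{\bar b}-x_{\bar a}+O(\varepsilon)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:divisor}
The divisor of $z_{ab}$ on $\bM_A$ is $\sum_{S\ni a,b}D_S$. Hence $z_{ab}$ is a global section of $\cM$, and at a geometric point $p$ we have
\begin{equation}\label{eq:monomial}
z_{ab}\in\cO_p^\times\cdot m_{a\vee b},\qquad\text{where}\quad m_S=\prod_{S'\in\cT(p),\ S'\supseteq S}s_{S'}.
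\end{equation}
\end{lemma}

\begin{proof}
The divisor is supported on the boundary, whose components are smooth over $\ZZ$, so its multiplicities can be computed over $\CC$. Write the component in question as $D_B$ and use the arc above. It meets no other component, and it meets $D_B$ with some multiplicity $\mu\geq1$. The order of $z_{ab}$ at $\varepsilon=0$ is therefore $\mu$ times its order along $D_B$. By \eqref{eq:arc}, this product is $1$ if $a,b\in B$ and $0$ otherwise, which gives the divisor. In \eqref{eq:monomial}, the factor $s_A$ appears because $z_{ab}$ is linear on the fibres of $T_\infty$.
\end{proof}

\begin{lemma}\label{lem:ratios}
The ratio $r_{abc}=z_{ab}/z_{ac}$ extends to a morphism $\bM_A\to\PP^1$, with the following properties.
\begin{enumerate}
\item It is a unit at $p$ if and only if $a\vee b=a\vee c$. It vanishes at $p$ if and only if $c\notin a\vee b$.
\item As morphisms on $\bM_{A\sqcup\{\nu\}}\times\bM_B$, we have
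\begin{equation}\label{eq:ratios}
r_{abc}(p\circ_\nu q)=\begin{cases}
r_{abc}(q)&\text{if }a,b,c\in B,\\
r_{\bar a\bar b\bar c}(p)&\text{if at most one of $a,b,c$ is in }B,\\
0&\text{if }a,b\in B,\ c\notin B,\\
\infty&\text{if }a,c\in B,\ b\notin B,\\
1&\text{if }b,c\in B,\ a\notin B.
\end{cases}
\end{equation}
\item A point of $\bM_A(\CC)$ is determined by the values of all the $r_{abc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $a\vee b$ and $a\vee c$ are nested, so one of the monomials $m_{a\vee b}$, $m_{a\vee c}$ divides the other. By \eqref{eq:monomial}, either $r_{abc}$ or its inverse is regular at $p$, which gives the extension. The same formula gives (1), since $a\vee b\subsetneq a\vee c$ is equivalent to $c\notin a\vee b$.

Letting $\varepsilon\to0$ in \eqref{eq:arc} proves (2) for complex points of $\M_{A\sqcup\{\nu\}}\times\M_B$. These are Zariski dense in the source, which is reduced, so (2) holds everywhere.

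For (3), part (1) shows that $a\vee b=\{a,b\}\cup\{c: r_{abc}(p)\neq0\}$, so the ratios determine $\cT(p)$. If $\cT(p)=\{A\}$, the curve is smooth, and $z_b=r_{abc}(p)$ in the coordinate with $z_a=0$ and $z_c=1$. Otherwise, any proper member of $\cT(p)$ exhibits the curve as a gluing of two smaller ones. By (2), their ratios are among those of $p$, and we conclude by induction on $|A|$.
\end{proof}

\subsection{The functor of virtual points}
Write $\FM_A(X)$ for the set of virtual morphisms $X\to\FM_A$.

\begin{proposition}\label{prop:points}
The sheaf $\cMgp$ of $\FM_A$ is generated by $\cO^\times$ and the $z_{ab}$. For any log scheme $X$, the assignment $\phi\mapsto(\uphi,(\phi^*z_{ab}))$ is a bijection from $\FM_A(X)$ to the set of pairs $(f,t)$, consisting of a morphism $f\colon\uX\to\bM_A$ and sections $t_{ab}\in\Gamma(X,\cMgp_X)$, such that
\begin{align}
t_{ba}&=-t_{ab},\tag{R1}\label{R1}\\
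t_{ab}&=(r_{abc}\circ f)\,t_{ac}\quad\text{on the open set where $r_{abc}\circ f\neq0,\infty$.}\tag{R2}\label{R2}
\end{align}
\end{proposition}

\begin{proof}
Fix a geometric point $p$ of $\bM_A$. For each $S\in\cT(p)$, choose a pair $e_S=(a,b)$ with $a\vee b=S$. The $m_S$ are obtained from the $s_S$ by a unitriangular change of basis, so \eqref{eq:monomial} gives
\begin{equation}\label{eq:basis}
\cMgp_p=\cO_p^\times\times\prod_{S\in\cT(p)}z_{e_S}^{\ZZ}.
\end{equation}
This proves generation, and hence injectivity. The relations hold for the $z_{ab}$ and involve only units as coefficients, so they hold for the $\phi^*z_{ab}$.

Conversely, let $(f,t)$ satisfy the relations. We must show that $f^*$ on units and the rule $z_{ab}\mapsto t_{ab}$ define a homomorphism $f^{-1}\cMgp\to\cMgp_X$. As these elements generate, it is enough to check this on stalks. At a geometric point of $X$ over $p$, use \eqref{eq:basis} to extend $f^*$ to a homomorphism $\chi$ with $\chi(z_{e_S})=t_{e_S}$ for all $S$. Call a pair $(a,b)$ \emph{good} if $\chi(z_{ab})=t_{ab}$; we claim that all pairs are good.

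By \eqref{R1}, reversing a good pair gives a good pair. By \eqref{R2} and Lemma~\ref{lem:ratios}(1), if $(a,b)$ is good and $a\vee b=a\vee c$, then $(a,c)$ is good. Now let $(c,d)$ be any pair, put $S=c\vee d$, and write $e_S=(a,b)$. The elements $c$ and $d$ lie in different blocks of $S$, so after reversing $(c,d)$ if necessary, $a$ and $c$ lie in different blocks. The pairs
\[
(a,b),\quad(a,c),\quad(c,a),\quad(c,d)
\]
all have join $S$. The first is good, and hence so is each of the others in turn.
\end{proof}

\section{The little disks operad}\label{sec:operad}

We now prove Theorem~\ref{thm:main}; its two assertions are Propositions~\ref{prop:operad} and~\ref{prop:KN}.

\subsection{Composition}
For $(f,t)\in\FM_{A\sqcup\{\nu\}}(X)$ and $(g,u)\in\FM_B(X)$, define
\begin{equation}\label{eq:composition}
(f,t)\circ_\nu(g,u)=(f\circ_\nu g,\,v),\qquad
v_{ab}=\begin{cases}u_{ab}&\text{if }a,b\in B,\\ t_{\bar a\bar b}&\text{otherwise.}\end{cases}
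\end{equation}

\begin{proposition}\label{prop:operad}
Formula \eqref{eq:composition} defines virtual morphisms
\[
\circ_\nu\colon\FM_{A\sqcup\{\nu\}}\times\FM_B\to\FM_{A\sqcup B},
\]
which make $\FM$ an operad in $\VLog$.
\end{proposition}

\begin{proof}
The sections $v_{ab}$ clearly satisfy \eqref{R1}. For \eqref{R2}, we go through the five cases of \eqref{eq:ratios}. In the first two, the relation is \eqref{R2} for $u$ and for $t$, respectively. In the next two, the open set is empty. In the last, the relation reads $t_{a\nu}=1\cdot t_{a\nu}$. So \eqref{eq:composition} is an element of $\FM_{A\sqcup B}(X)$. It is natural in $X$, and therefore defines a virtual morphism by Yoneda's lemma.

By Proposition~\ref{prop:points}, the operad axioms can be checked separately on the underlying curves, where they hold by (M2), and on the sections $v_{ab}$. Bijections of labels simply permute these sections, so equivariance is clear. For associativity, consider an iterated composition, indexed by a rooted tree. Whatever the order of composition, $v_{ab}$ is the section attached to the vertex where the paths from the leaves $a$ and $b$ to the root merge, indexed by the two edges along which they arrive.
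\end{proof}

\begin{example}
Let $A=\{c\}$ and $B=\{a,b\}$. The source of $\circ_\nu$ is a product of two log points, with generators $t=z_{\nu c}$ and $u=z_{ab}$. On the target, $r_{abc}$ is a local equation for $D_B$, and its pullback as a section of $\cM$ is $u/t$. This lies in the group completion of the monoid but not in the monoid itself, so $\circ_\nu$ is not an ordinary morphism.
\end{example}

\subsection{The topological Fulton--MacPherson operad}
We recall the definition from \cite[\S\S5.1--5.2]{LV}. The directions $\theta_{ab}=z_{ab}/|z_{ab}|$ and relative distances $\delta_{abc}=|z_{ab}/z_{ac}|$ give a map
\[
\iota\colon\Conf_A(\CC)/(\RR_{>0}\ltimes\CC)\longrightarrow\prod_{(a,b)}S^1\times\prod_{(a,b,c)}[0,\infty],
\]
and $FM_A$ is the closure of its image. The composite $\xi\circ_\nu\eta$ has coordinates
\begin{equation}\label{eq:top}
\theta_{ab}(\xi\circ_\nu\eta)=\begin{cases}\theta_{ab}(\eta)&\text{if }a,b\in B,\\ \theta_{\bar a\bar b}(\xi)&\text{otherwise,}\end{cases}
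\end{equation}
with $\delta_{abc}(\xi\circ_\nu\eta)$ given by the five cases of \eqref{eq:ratios}, reading $\delta,\xi,\eta$ for $r,p,q$. This operad is weakly equivalent to the little disks operad \cite{Sal}.

\subsection{Comparison with the Kato--Nakayama spaces}
Define a continuous map
\[
\Theta\colon\KN(\FM_A)\longrightarrow\prod_{(a,b)}S^1\times\prod_{(a,b,c)}[0,\infty],\qquad
\Theta(p,\lambda)=\bigl(\lambda(z_{ab}),\,|r_{abc}(p)|\bigr).
\]

\begin{proposition}\label{prop:KN}
The maps $\Theta$ form an isomorphism of topological operads $\KN(\FM)\cong FM$, which restricts to $\iota$ on the interiors.
\end{proposition}

\begin{proof}
Let $\Theta(p,\lambda)=(\theta,\delta)$. If $\delta_{abc}$ is $0$ or $\infty$, then so is $r_{abc}(p)$. Otherwise $r_{abc}$ is a unit at $p$, so that
\[
r_{abc}(p)=\delta_{abc}\,\theta_{ab}/\theta_{ac}.
\]
Thus $(\theta,\delta)$ determines $p$, by Lemma~\ref{lem:ratios}(3). It then determines $\lambda$, since the units and the $z_{ab}$ generate $\cMgp_p$. Hence $\Theta$ is injective. Its source is compact, because $\tau$ is proper and $\bM_A$ is projective. So $\Theta$ is a homeomorphism onto a closed subset.

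Over a smooth curve $p$, the homomorphism $\lambda$ is given by the argument of homogeneous functions along a unique real ray in $T_\infty|_p$. By \eqref{eq:conf}, the interior $\tau^{-1}(\M_A(\CC))$ is therefore $\Conf_A(\CC)/(\RR_{>0}\ltimes\CC)$, and $\Theta$ restricts to $\iota$ on it. The interior is dense, so the image of $\Theta$ is the closure of the image of $\iota$, which is $FM_A$.

Finally, $\Theta$ commutes with relabelling and with composition. Indeed, taking arguments in \eqref{eq:composition} gives \eqref{eq:top} by \eqref{eq:arg}, and taking absolute values in \eqref{eq:ratios} gives the rule for $\delta_{abc}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Uniqueness}
The homeomorphism in Theorem~\ref{thm:main} is determined by its restriction to the interior. The next statement, which is not used elsewhere, shows that the compositions are then determined as well. In particular, \eqref{eq:composition} agrees with the composition defined in \cite{DPP} by transport of tangent vectors.

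\begin{proposition}
Two virtual morphisms $\FM_{A\sqcup\{\nu\}}\times\FM_B\to\FM_{A\sqcup B}$ that induce the same map of Kato--Nakayama spaces are equal.
\end{proposition}

\begin{proof}
Call them $(f,t)$ and $(f',t')$. Since $\tau$ is surjective, $f$ and $f'$ agree on complex points, and so $f=f'$ by density. The section $h=t_{ab}/t'_{ab}$ has $\arg h=1$. Locally it is a unit times a Laurent monomial in the generators $s_i,w_j$ of Section~\ref{sec:local}. If one of these had a nonzero exponent, then $\arg h$ would be nonconstant on the fibres of $\tau$ over its zero locus. So $h$ is a global unit on $\bM_{A\sqcup\{\nu\}}\times\bM_B$. By (M1) this forces $h=\pm1$, and hence $h=1$.
\end{proof}

\section{Arnol'd forms and formality}\label{sec:formality}

In this last section we prove Corollary~\ref{cor:formality}. All sheaves are taken on the complex analytifications.

\subsection{Cochains}
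Let $\RG(K,\mathscr{F})$ denote the Thom--Whitney--Godement construction of \cite{Nav}, for a space $K$ and a sheaf $\mathscr{F}$ of non-negatively graded commutative dg algebras. It is a commutative dg algebra computing hypercohomology, it is functorial in the pair $(K,\mathscr{F})$, and it receives a natural map from $\Gamma(K,\mathscr{F})$. The cochains of $K$ are $\RG(K,\CC)$. The cochains of $FM$ form a \defn{weak dg Hopf cooperad} (cf.\ \cite{CH}): the cocompositions take values in the cochains of product spaces, which are related to tensor products by the K\"unneth quasi-isomorphisms.

Let $\bC$ be the category whose objects are the finite products of log schemes $\FM_A$, and whose morphisms are the virtual morphisms pulling back each coordinate $z_{ab}$ of the target to such a coordinate of the source. It has finite products, and by \eqref{eq:composition} it contains the operad $\FM$.

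\subsection{Forms with logarithmic coefficients}
For $X\in\bC$, the sheaf $\Omega^1_X$ of logarithmic forms is generated by the holomorphic $1$-forms and symbols $\dlog m$, additive in $m\in\cMgp_X$. These are subject to the relation $\dd\alpha(m)=\alpha(m)\dlog m$ for $m\in\cM_X$. In the local model of Section~\ref{sec:local} it is free, with basis $\dlog s_i$, $\dlog w_j$ and the differentials of the remaining coordinates.

On $\KN(X)$, consider the sheaf of groups of pairs $(m,\vartheta)$, where $m\in\tau^{-1}\cMgp_X$ and $\vartheta$ is a continuous real function with $e^{\iu\vartheta}=\arg m$. The $\tau^{-1}\cO_X$-algebra $\cO_X^{\log}$ is generated by symbols $\log(m,\vartheta)$, additive in the pair, subject to $\log(e^g,\operatorname{Im}g)=g$ for $g\in\tau^{-1}\cO_X$. Put
\[
\cA_X=\cO_X^{\log}\otimes_{\tau^{-1}\cO_X}\tau^{-1}\Omega_X^\bullet,\qquad\dd\log(m,\vartheta)=\dlog m,\qquad\dd\dlog m=0 .
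\]
The logarithmic Poincar\'e lemma \cite[Theorem (3.8)]{KN} states that $\CC\to\cA_X$ is a quasi-isomorphism for ideally smooth $X$.

The following is a special case of results in \cite{How} and \cite[\S\S5--6]{DPP}. We repeat the short argument, which is their ``continuity principle''.

\begin{lemma}\label{lem:pullback}
A morphism $\phi\colon X\to Y$ in $\bC$ functorially induces a map of dg algebras $\KN(\phi)^{-1}\cA_Y\to\cA_X$, with $\dlog m\mapsto\dlog\phi^*m$.
\end{lemma}

\begin{proof}
Pull back functions and holomorphic forms as usual, and send $\log(m,\vartheta)$ to $\log(\phi^*m,\vartheta\circ\KN(\phi))$, which makes sense by \eqref{eq:arg}. The relation defining $\cO^{\log}$ involves only units, so it is preserved. It remains to check that $\dd h=h\dlog\phi^*m$ for $m\in\cM_Y$, where $h=\uphi^*\alpha(m)$. Where $h\neq0$, the section $m$ is a unit, so $\phi^*m=h$ and the identity holds. It also holds on the interior of $\{h=0\}$. These two open sets have dense union and $\Omega^1_X$ is locally free, so it holds everywhere. Compatibility with $\dd$ and functoriality are clear on generators.
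\end{proof}

\subsection{Formality}
Let $\cH(X)\subset\Gamma(\KN(X),\cA_X)$ be the $\CC$-subalgebra generated by the forms $\omega_{ab}=\dlog z_{ab}$ from all the factors of $X$. Its differential is zero, and by Lemma~\ref{lem:pullback} it is functorial on $\bC$.

\begin{lemma}\label{lem:arnold}
The natural map of algebras
\[
\cH(X)\to\mathbb{H}^\bullet(\KN(X),\cA_X)\cong H^\bullet(\KN(X);\CC)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The space $\KN(\FM_A)$ is homotopy equivalent to its interior, and hence to $\Conf_A(\CC)$. By Arnol'd's theorem \cite{Arn}, its cohomology is the graded commutative algebra with generators $\gamma_{ab}=\gamma_{ba}=(\arg z_{ab})^*[S^1]$ in degree one and relations
\[
\gamma_{ab}\gamma_{bc}+\gamma_{bc}\gamma_{ca}+\gamma_{ca}\gamma_{ab}=0 .
\]
The local primitives $\log(z_{ab},\vartheta)$ of $\omega_{ab}$ differ by the constants $\iu(\vartheta-\vartheta')\in2\pi\iu\ZZ$. So the class of $\omega_{ab}$ is $2\pi\iu\,\gamma_{ab}$, up to a universal sign.

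The forms themselves satisfy Arnol'd's relations. First, $\omega_{ab}=\omega_{ba}$ because $\dlog(-1)=0$. Second, over $\M_A$ the functions $r=r_{abc}$ and $1-r=z_{bc}/z_{ac}$ are units, so
\[
\omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}
=(\omega_{ab}-\omega_{ac})(\omega_{bc}-\omega_{ac})
=\dlog r\wedge\dlog(1-r)=0 .
\]
This extends over $\bM_A$ because $\Omega^2$ is locally free.

It follows from the K\"unneth formula that sending the class of each $\omega_{ab}$ to $\omega_{ab}$ defines a surjection of algebras $H^\bullet(\KN(X);\CC)\to\cH(X)$. It is a section of the map in the statement, so both maps are isomorphisms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formality}]
By Lemma~\ref{lem:arnold} and the Poincar\'e lemma, the arrows
\[
H^\bullet(\KN(X);\CC)\longleftarrow\cH(X)\longrightarrow\RG(\KN(X),\cA_X)\longleftarrow\RG(\KN(X),\CC)
\]
are quasi-isomorphisms of commutative dg algebras. They are natural in $X\in\bC$. In particular, they commute with relabellings, with operadic compositions, and with the K\"unneth maps, which are induced by projections. They therefore give an equivalence of weak dg Hopf cooperads between the cohomology and the cochains of $\KN(\FM)$. By Theorem~\ref{thm:main}, this operad is $FM$, which is weakly equivalent to the little disks operad.
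\end{proof}

\end{document}
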